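# A short proof of the classification of constant mean curvature spheres in Sol₃

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Daniel–Mira theorem on existence and uniqueness of constant mean curvature spheres in $\mathrm{Sol}_3$. It works for every $H>0$, so it also gives Meeks' extension of that theorem. The hard step in earlier proofs is an a priori bound on the size of the spheres. We obtain it from two applications of the first variation formula and Gronwall's inequality.

## 1. Introduction

The space $\mathrm{Sol}_3$ is $\mathbb R^3$ with the group law and left-invariant metric
$$(x,y,z)\cdot(x',y',z')=(x+e^{-z}x',\;y+e^{z}y',\;z+z'),\qquad g=e^{2z}dx^2+e^{-2z}dy^2+dz^2 .$$
Surfaces are connected and have no boundary. An *$H$-surface* is an immersed surface with a unit normal for which the mean curvature is the constant $H$.

**Theorem.** *For every $H>0$:*

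1. *there is an embedded $H$-sphere $S_H$ in $\mathrm{Sol}_3$;*
2. *every immersed $H$-sphere is a left translate of $S_H$;*
3. *every compact embedded $H$-surface is a left translate of $S_H$.*

*The spheres $S_H$ form a real analytic family. Each has index one and is symmetric in the planes $x=0$ and $y=0$, and its Gauss map is a diffeomorphism onto $\mathbb S^2$.*

As in [DM], "real analytic family" means that, for $H$ near any $H_0$, the sphere $S_H$ is the normal graph over $S_{H_0}$ of a function $u_H\in C^{2,\alpha}$ that depends analytically on $H$.

### Earlier proofs

Daniel and Mira [DM] proved the theorem for $H>1/\sqrt3$. They start from a small isoperimetric sphere and deform it through spheres of index one, using a Weierstrass-type representation to study the Gauss map. The restriction on $H$ comes from their diameter bound, which rests on Rosenberg's estimate for stable surfaces [R].

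Meeks [M] reached all $H>0$ by proving a height estimate for possibly noncompact $H$-graphs; see the survey [FM]. Meeks, Mira, Pérez and Ros [MMPR1, MMPR2] then treated all homogeneous three-manifolds. In the noncompact case they classify the invariant limits of spheres whose areas diverge. General versions of the uniqueness and embeddedness steps are in [GM] and [MMP].

### What is new

The statement is known, and the contribution is the proof. Its main new ingredient is the area estimate of Section 6. Put $\mathcal E=\mathrm{Area}-2H\,\mathrm{Vol}$. Two integral identities give
$$\mathrm{Area}(S_H)\le(4+3/H)\,\mathcal E .$$
Since $d\mathcal E/dH=-2\,\mathrm{Vol}$, it follows that $H^3e^{-3/H}\mathcal E$ is nondecreasing. So the area cannot blow up as $H$ decreases to a positive value. This replaces Rosenberg's estimate, Meeks' height estimate and the analysis of noncompact limits. To my knowledge the argument has not appeared before.

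There are two further simplifications.

- The deformation starts from the round sphere in Euclidean space and stays among symmetric surfaces. It needs only the ordinary implicit function theorem, and no existence or regularity theory for the isoperimetric problem.
- The Weierstrass representation and the second-order equation for the Gauss map are not used. Formula (1) below takes their place.

The continuation through index-one spheres is the scheme of [DM]. So are the use of nodal domains and the idea of deducing symmetry, embeddedness and a curvature bound from the Gauss map. The comparison of shape operators in Lemma 2 follows the viewpoint of [GM]. Removing a kernel by symmetry is a familiar device; see for example [GG]. Identity (6) is a Minkowski formula, and an analogue in $\mathrm{Nil}_3$ is used in [EM] to study stable surfaces. The reduction of part 3 to part 2 is an observation of Rosenberg; see [EGR]. No result of these papers is assumed.

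### Classical tools

We use elliptic regularity, the analytic implicit function theorem, Alexandrov's moving planes [A], and the following facts.

**(F1)** Let $\Sigma$ be a closed $H$-surface with normal $N$ and shape operator $A$. Its Jacobi operator is $L=\Delta+|A|^2+\mathrm{Ric}(N,N)$. The eigenvalues $\lambda_1<\lambda_2\le\cdots$ of $-L$ depend continuously on the immersion and the ambient metric in the $C^2$ topology. The *index* is the number of negative eigenvalues, and the *nullity* is $\dim\ker L$. If $K$ is a Killing field, then $\langle K,N\rangle\in\ker L$. An eigenfunction for $\lambda_2$ has exactly two nodal domains (Courant).

**(F2)** A smooth quadratic differential $\psi\,d\zeta^2$ on the Riemann sphere that locally satisfies $|\psi_{\bar\zeta}|\le C|\psi|$ vanishes identically. This is Hopf's index argument; see [ACT].

**(F3)** Consider a sequence of immersed spheres in a bounded subset of Euclidean $\mathbb R^3$, with uniformly bounded areas and second fundamental forms. After reparametrization, a subsequence converges in $C^1$ to an immersed sphere [L], [B, Theorem 1.1].

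## 2. Notation

The fields $E_1=e^{-z}\partial_x$, $E_2=e^{z}\partial_y$, $E_3=\partial_z$ form a left-invariant orthonormal frame. We use it to identify every tangent space with Euclidean $\mathbb R^3$. The identification is given by the $\mathbb R^3$-valued form
$$\theta=(e^zdx,\;e^{-z}dy,\;dz),$$
and $d\theta$ has constant coefficients in this frame. If $\tilde w$ is the left-invariant field with value $w$, the Koszul formula gives
$$\Gamma(v,w):=\nabla_v\tilde w=(v_1w_3,\;-v_2w_3,\;v_2w_2-v_1w_1).$$
In particular $|\Gamma(v,w)|\le|v||w|$.

Let $\Sigma$ be an $H$-surface with unit normal $N$. We write $Av=\nabla_vN$ and $2H=\operatorname{tr}A$. The *Gauss map* is $\nu=\theta(N):\Sigma\to\mathbb S^2$. Both $T_p\Sigma$ and $T_{\nu(p)}\mathbb S^2$ are identified with $\nu(p)^\perp$, so $M:=d\nu$ is an endomorphism of $T\Sigma$. The Leibniz rule gives
$$Av=Mv+\Gamma(v,\nu).\tag{1}$$

Let $\mathfrak k$ be the span of the Killing fields $\partial_x$, $\partial_y$ and $\partial_z-x\partial_x+y\partial_y$. These fields are pointwise independent and commute with the $E_i$. A nonzero $K\in\mathfrak k$ vanishes nowhere, so it cannot be everywhere tangent to an immersed sphere. Thus, on every $H$-sphere,
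$$K\mapsto\langle K,N\rangle\quad\text{is an injection of }\mathfrak k\text{ into }\ker L.\tag{2}$$
Since $\lambda_1$ is simple, an $H$-sphere has index one if and only if $\lambda_2=0$.

Let $D$ be the group of order eight generated by the linear maps
$$\tau(x,y,z)=(-x,y,z),\qquad\sigma(x,y,z)=(y,-x,-z).$$
Its elements are both isometries and automorphisms of $\mathrm{Sol}_3$. They preserve $\mathfrak k$, and they act on frame components by the same matrices. The group $D$ contains the reflections in $x=0$ and $y=0$, and it fixes no nonzero vector.

## 3. The Gauss map of a sphere of index one

**Lemma 1.** *An $H$-sphere $\Sigma$ of index one has nullity three, its Gauss map is a diffeomorphism, and $\det M>0$.*

*Proof.* We first recall Cheng's argument [C] for the implication
$$u\in\ker L,\quad u(p)=0,\quad du_p=0\quad\Longrightarrow\quad u\equiv0.\tag{3}$$
Suppose $u\not\equiv0$. The function $u$ is analytic. In a conformal coordinate its first nonzero Taylor term at $p$ is a harmonic polynomial of degree at least two. So there are four short segments leaving $p$ on which $u$ has signs $+,-,+,-$ in cyclic order.

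Since $\lambda_2=0$, the sets $\{u>0\}$ and $\{u<0\}$ are connected. Join the two positive segments by a simple arc in $\{u>0\}$ that meets them only at its endpoints. This gives a Jordan curve through $p$ on which $u\ge0$. The two negative segments leave $p$ on opposite sides of this curve, which contradicts the connectedness of $\{u<0\}$. This proves (3).

By (3) the nullity is at most three, and by (2) it is exactly three.

Now let $v\in T_p\Sigma$. Choose $K\in\mathfrak k$ with $K(p)=v$, and put $u=\langle K,N\rangle$, so that $u(p)=0$. Since $K$ commutes with left-invariant fields, $\nabla_NK=\Gamma(v,\nu)$ at $p$. For $w\in T_p\Sigma$, the Killing equation, the symmetry of $A$ and (1) give
$$du_p(w)=\langle\nabla_wK,N\rangle+\langle v,Aw\rangle=\langle Av-\nabla_NK,w\rangle=\langle Mv,w\rangle .$$
If $Mv=0$, then $u\equiv0$ by (3), and so $v=0$ by (2).

Hence $\nu$ is a local diffeomorphism between spheres, and therefore a diffeomorphism. The bundle $T\Sigma=\nu^*T\mathbb S^2$ has Euler number $2$, so $\deg\nu=1$ and $\det M>0$. ∎

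When $\nu$ is a diffeomorphism, we can parametrize the surface by $\nu^{-1}$. We call the resulting immersion $X:\mathbb S^2\to\mathrm{Sol}_3$ its *Gauss parametrization*.

## 4. Uniqueness, symmetry and embeddedness

**Lemma 2.** *Let $S$ be an $H$-sphere whose Gauss map is a diffeomorphism, with Gauss parametrization $X$. Then every $H$-sphere $\Sigma$ has a Gauss parametrization, and it equals $a\cdot X$ for some $a\in\mathrm{Sol}_3$.*

*Proof.* For $n\in\mathbb S^2$, let $M_0(n)$ be the endomorphism $M$ of $S$ at the point with Gauss image $n$. Extend it to a $3\times3$ matrix by setting $M_0(n)n=0$. On $T\Sigma$ define
$$Q=M-M_0(\nu).$$
By (1), $Q$ is the difference of two shape operators with trace $2H$. So it is symmetric and trace-free.

Regard $Q$ as the $\mathbb R^3$-valued one-form $d\nu-M_0(\nu)\theta$ on $\Sigma$. Write $M_0'$ for the differential of $M_0$ at $\nu$. Then
$$dQ(v,w)=-M_0'(Mv)\,w+M_0'(Mw)\,v-M_0(\nu)\,d\theta(v,w).$$
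The right side depends only on $\nu$, $v$, $w$ and $M$. The same formula holds on $S$, where $Q\equiv0$. Hence the right side vanishes when $M$ is replaced by $M_0(\nu)$. Subtracting, we get
$$dQ(v,w)=-M_0'(Qv)\,w+M_0'(Qw)\,v.\tag{4}$$

Let $\zeta$ be a conformal coordinate on $\Sigma$, put $Z=\theta(\partial_\zeta)\in\mathbb C^3$, and extend $\langle\,,\rangle$ complex bilinearly. Put $\psi=\langle QZ,Z\rangle$. Then $\psi\,d\zeta^2$ is a globally defined quadratic differential.

Because $Q$ is symmetric and trace-free, $|\psi|$ is locally comparable to $|Q|$, and $Q\bar Z$ is a multiple of $Z$. From $\langle Z,Z\rangle=0$ and $\langle Z_\zeta,Z\rangle=0$ we obtain $\langle(Q\bar Z)_\zeta,Z\rangle=0$. Since $dQ(\partial_\zeta,\partial_{\bar\zeta})=(Q\bar Z)_\zeta-(QZ)_{\bar\zeta}$, it follows that
$$\psi_{\bar\zeta}=\langle QZ,Z_{\bar\zeta}\rangle-\langle dQ(\partial_\zeta,\partial_{\bar\zeta}),Z\rangle .$$
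By (4), $|\psi_{\bar\zeta}|\le C|\psi|$ locally. So $Q\equiv0$ by (F2).

Thus $d\nu=M_0(\nu)$ is invertible on $\nu^\perp$, and $\Sigma$ has a Gauss parametrization $\hat X$. Both $\hat X^*\theta$ and $X^*\theta$ equal $(M_0(n)|_{n^\perp})^{-1}dn$. In coordinates,
$$d\hat z=dz,\qquad e^{\hat z}d\hat x=e^zdx,\qquad e^{-\hat z}d\hat y=e^{-z}dy .$$
Integration gives $\hat X=a\cdot X$. ∎

**Lemma 3.** *A sphere $S$ as in Lemma 2 is embedded, and exactly one of its left translates is $D$-invariant.*

*Proof. Symmetry.* Let $b(X)=\frac1{4\pi}\int_{\mathbb S^2}X$, computed in the coordinates $(x,y,z)$. Left translations are affine, so $b(a\cdot X)=a\cdot b(X)$. Exactly one translate therefore has $b=0$. Assume that it is $X$.

For $\rho\in D$, the map $\rho X\rho^{-1}$ is the Gauss parametrization of an $H$-sphere, and it also has $b=0$. Lemma 2 gives
$$X(\rho n)=\rho X(n)\qquad(\rho\in D,\ n\in\mathbb S^2).$$

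*Embeddedness.* Regard $x,y,z$ as functions on $\mathbb S^2$ through $X$. Under $\tau$, the function $x$ is odd and $y,z$ are even. The critical points of $x$ are $\pm(1,0,0)$, and those of $z$ are the poles $\pm(0,0,1)$. The form $dy\wedge dz$ vanishes exactly where $\partial_x$ is tangent to the surface, that is, on the great circle $\gamma=\{n_1=0\}$.

The function $x$ vanishes on $\gamma$ and has only one critical point in each complementary open hemisphere. So it cannot take both signs in such a hemisphere, and its critical point there is a nonzero extremum. An interior zero would be a second extremum. Hence $x\ne0$ off $\gamma$.

The function $z$ attains its maximum and minimum only at the poles. Since $z$ is even, a critical point of $z|_\gamma$ is a critical point of $z$. So $z$ is strictly monotone on both arcs of $\gamma$ joining the poles. Each intermediate level of $z$ is therefore a compact one-manifold that meets $\gamma$ in exactly two points. These are the only critical points of $y$ on that level. Consequently the level is a single circle, and $y$ is strictly monotone on its two closed arcs $n_1\ge0$ and $n_1\le0$.

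These two arcs are interchanged by $\tau$. So if $X(n)=X(n')$ with $n\ne n'$, then $n'=\tau n$ and $n\notin\gamma$. But then $x(n')=-x(n)\ne x(n)$, a contradiction. Thus $X$ is an embedding.

*Uniqueness of the invariant translate.* If a translate is $D$-invariant, then $D$ preserves the region it encloses, and hence its normal. Its Gauss parametrization is then equivariant. So its value of $b$ is fixed by $D$, and must be $0$. ∎

Whenever an $H$-sphere of index one exists, we write $S_H$ for its $D$-invariant translate. By Lemmas 1–3, $S_H$ is well defined and embedded, and it satisfies part 2 of the theorem.

## 5. Deformation

For $\varepsilon\in\mathbb R$ let
$$g_\varepsilon=e^{2\varepsilon z}dx^2+e^{-2\varepsilon z}dy^2+dz^2 .$$
Thus $g_0$ is Euclidean and $g_1=g$. Each $g_\varepsilon$ is $D$-invariant and has the pointwise independent Killing fields $\partial_x$, $\partial_y$, $\partial_z-\varepsilon x\partial_x+\varepsilon y\partial_y$. Their span $\mathfrak k_\varepsilon$ is preserved by $D$, and (2) holds for $\mathfrak k_\varepsilon$ for the same reason as before.

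**Lemma 4.** *Let $S$ be an embedded $D$-invariant $H_0$-sphere for $g_{\varepsilon_0}$, with index one and nullity three. For $(\varepsilon,H)$ near $(\varepsilon_0,H_0)$ there is an embedded $D$-invariant $H$-sphere of index one for $g_\varepsilon$. It is the normal graph over $S$ of a function $u_{\varepsilon,H}\in C^{2,\alpha}(S)$ that depends analytically on $(\varepsilon,H)$ and vanishes at $(\varepsilon_0,H_0)$.*

*Proof.* By (2), $\ker L=\{\langle K,N\rangle:K\in\mathfrak k_{\varepsilon_0}\}$. If $\langle K,N\rangle$ is $D$-invariant, then so is $K$, by injectivity. Then $K(0)$ is fixed by $D$, so $K=0$. Thus $\ker L$ contains no nonzero invariant function.

Averaging over $D$ now shows that every invariant function is orthogonal to $\ker L$. By the Fredholm alternative,
$$L:C^{2,\alpha}_D(S)\to C^{0,\alpha}_D(S)$$
is an isomorphism, where the subscript denotes $D$-invariant functions.

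For small $u\in C^{2,\alpha}_D(S)$, form the normal graph of $u$ with respect to $g_{\varepsilon_0}$. Let $\mathcal H(\varepsilon,u)\in C^{0,\alpha}_D(S)$ be its mean curvature for $g_\varepsilon$. The map $\mathcal H$ is analytic, and its $u$-derivative at $(\varepsilon_0,0)$ is $-L/2$. The implicit function theorem gives an analytic solution $u_{\varepsilon,H}$ of $\mathcal H(\varepsilon,u)=H$.

The inequalities $\lambda_1<0<\lambda_5$ hold on $S$, so they hold on the nearby spheres. By (2), zero is an eigenvalue of multiplicity at least three on each of them. Hence $\lambda_2=\lambda_3=\lambda_4=0$, and the index is one. ∎

Let $I$ be the set of $H>0$ for which $\mathrm{Sol}_3$ contains an $H$-sphere of index one.

**Corollary 5.** *The set $I$ is open and contains all large $H$. The spheres $S_H$, $H\in I$, form a real analytic family.*

*Proof.* Apply Lemma 4 to $S_{H_0}$ with $\varepsilon=\varepsilon_0=1$. By Lemmas 2 and 3, the spheres it produces are the $S_H$. This gives openness and analyticity.

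Next apply Lemma 4 with $\varepsilon_0=0$ to the round unit sphere, where $L=\Delta+2$ has index one and nullity three. For each small $\varepsilon>0$ we get an index-one sphere of mean curvature $1$ for $g_\varepsilon$. The map $p\mapsto\varepsilon p$ pulls $g$ back to $\varepsilon^2g_\varepsilon$, so $1/\varepsilon\in I$. ∎

## 6. The area estimate

For $H\in I$, let $|S_H|$ be the area of $S_H$ and $V(H)$ the volume it encloses. Put
$$\mathcal E(H)=|S_H|-2H\,V(H).$$

**Proposition 6.** *For $H\in I$, the sphere $S_H$ satisfies*
$$|M|\le2H+2\qquad\text{and}\qquad|S_H|\le\Big(4+\frac3H\Big)\mathcal E(H).$$
*The function $H^3e^{-3/H}\mathcal E(H)$ is nondecreasing on every interval contained in $I$.*

*Proof. Curvature.* The map $v\mapsto\Gamma(v,\nu)$ has trace $\nu_3-\nu_3=0$ on $\mathbb R^3$ and takes values in $\nu^\perp$. So its trace on $\nu^\perp$ is also zero, and (1) gives $\operatorname{tr}M=2H$. Since $A$ is symmetric, (1) also gives $|M_{12}-M_{21}|\le2$ in an orthonormal basis. As $\det M>0$,
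$$|M|^2=(\operatorname{tr}M)^2+(M_{12}-M_{21})^2-2\det M\le4H^2+4\le(2H+2)^2 .$$

*Two integral identities.* For every vector field $Y$ along $S_H$, the first variation formula says
$$\int_{S_H}\operatorname{div}_{S_H}Y=2H\int_{S_H}\langle Y,N\rangle.\tag{5}$$
Let $T=E_3-\nu_3N$ be the tangential part of $E_3$. Then $|T|^2=\nu_1^2+\nu_2^2=1-\nu_3^2$.

First take $Y=x\partial_x+y\partial_y$. The volume form is $dx\,dy\,dz$, so the ambient divergence of $Y$ is $2$. Since $\partial_x$ and $\partial_y$ are Killing fields,
$$\langle\nabla_NY,N\rangle=dx(N)\langle\partial_x,N\rangle+dy(N)\langle\partial_y,N\rangle=\nu_1^2+\nu_2^2 .$$
Thus $\operatorname{div}_{S_H}Y=2-|T|^2>0$. By the divergence theorem $\int\langle Y,N\rangle=\pm2V$, and (5) shows that the sign is $+$. So $N$ points outward, and (5) becomes $2|S_H|-\int|T|^2=4HV$. That is,
$$\mathcal E=\frac12\int_{S_H}|T|^2.\tag{6}$$

Next take $Y=\nu_3E_3$. Since $\nabla_vE_3=(v_1,-v_2,0)$, we have $\operatorname{div}_{S_H}E_3=\nu_2^2-\nu_1^2$. Also $d\nu_3(T)=\langle MT,E_3\rangle=\langle MT,T\rangle$. Hence (5) gives
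$$2H\int_{S_H}\nu_3^2=\int_{S_H}\Big(\langle MT,T\rangle+\nu_3(\nu_2^2-\nu_1^2)\Big)\le(2H+3)\int_{S_H}|T|^2 .$$
Add $2H\int|T|^2$ to both sides and use (6). This gives $2H|S_H|\le2(4H+3)\mathcal E$, which is the stated inequality.

*Monotonicity.* Along the analytic family, the first variation formula gives $\frac{d}{dH}|S_H|=2HV'$. Therefore
$$-\mathcal E'=2V=\frac{|S_H|-\mathcal E}{H}\le\Big(\frac3H+\frac3{H^2}\Big)\mathcal E .$$
This says that $(H^3e^{-3/H}\mathcal E)'\ge0$. ∎

In particular, if $[H,H_0]\subset I$, then
$$|S_H|\le\Big(4+\frac3H\Big)\Big(\frac{H_0}{H}\Big)^3e^{3/H-3/H_0}\,|S_{H_0}|.\tag{7}$$

## 7. Proof of the theorem

**Existence for all $H$.** By Corollary 5, $I$ has a component $(H_*,\infty)$ with $H_*\ge0$. Suppose that $H_*>0$, and take $H_j\downarrow H_*$. By Proposition 6, (1) and (7), the spheres $S_{H_j}$ have uniformly bounded second fundamental forms and areas.

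Translate any point of $S_{H_j}$ to the origin. By the curvature bound, a neighbourhood of that point in the surface is a graph of slope at most one over a tangent disc of fixed radius. So intrinsic balls of a fixed radius have area bounded below, uniformly in $j$ and in the centre. Placing disjoint such balls along a minimizing geodesic shows that the diameters are bounded.

After left translations, the spheres therefore lie in one compact set. There the bounds on area and second fundamental form also hold for the Euclidean metric. By (F3), a subsequence converges to an immersed sphere. The local graphs have uniform $C^2$ bounds and solve the mean curvature equation, so by Schauder estimates they converge smoothly.

The limit is an $H_*$-sphere, and it has $\lambda_2=0$ by (F1). So it has index one, and $H_*\in I$. This contradicts the choice of the component. Hence $I=(0,\infty)$.

Lemmas 1–3 and Corollary 5 now give parts 1 and 2 and all the additional assertions of the theorem.

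**Part 3.** Let $\Sigma$ be a compact embedded $H$-surface, and let $\Omega$ be the compact region it bounds. The reflections $x\mapsto2c-x$ are isometries, so Alexandrov's method applies to the planes $x=c$.

Decrease $c$ until the reflection of $\Omega\cap\{x\ge c\}$ first becomes internally tangent to $\Sigma$, either off the plane or along it. Say this happens at $c=a$. The interior or boundary maximum principle shows that $\Sigma$ is symmetric in $x=a$. The reflected caps lie in $\Omega$ for all $c\ge a$. So every line in the $x$-direction that meets $\Omega$ meets it in a segment, possibly a point, centred on $x=a$. The same holds in the $y$-direction for some plane $y=a'$.

Shrinking these segments, first in $x$ and then in $y$, is a deformation retraction of $\Omega$ onto its intersection with the line $\{x=a,\ y=a'\}$. This intersection is connected, so it is an interval. Thus $\Omega$ is contractible, and $\chi(\Sigma)=2\chi(\Omega)=2$. So $\Sigma$ is a sphere, and part 2 applies. ∎
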